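\documentclass[leqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}
\def\EE{\mathsf{E}}
\def\CC{\mathbb{C}}
\def\dbar{\overline{\partial}}
\def\Dbar{\overline{D}}
\def\itau{\imath_{\tau}}
\def\hom{\mathrm{Hom}}
\def\shom{\mathcal{H}\mathit{om}}
\def\ext{\mathrm{Ext}}
\def\sext{\mathcal{E}\mathit{xt}}
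\def\END{\mathcal{E}\mathit{nd}}
\def\str{\mathrm{tr}_s}
\def\ch{\mathrm{ch}}
\def\Td{\mathrm{Td}}
\def\td{\mathrm{td}}
\def\bw{{\textstyle\bigwedge}}

\title[Gauss-Bonnet and Riemann-Roch for Analytic Subspaces]{Explicit Gauss-Bonnet and Riemann-Roch Formulas for Arbitrary Analytic Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillet and \"Unl\"u represented the Grothendieck fundamental class of a submanifold, cut out by a real analytic section of a holomorphic bundle of rank $r$, by a generalized supertrace of $R^r/r!$, where $R$ is the curvature of a superconnection. We construct such a map of complexes for every closed complex subspace $Z$ of a complex manifold $X$ and every coherent sheaf on $Z$, and we identify the generalized supertrace of the whole of $e^R$. For a local complete intersection it is given by an exact formula, from which the Todd class can be read off. For arbitrary $Z$ it satisfies the Riemann-Roch theorem in the groups $\ext^p(\O_Z,\Omega^p_X)$. The resulting classes are strictly finer than the Chern character in local cohomology.
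\end{abstract}

\maketitle

\section*{Introduction}

Let $Z$ be a submanifold of codimension $r$ of a complex manifold $X$. Its class in $H^r(X,\Omega^r_X)$ is the image of the Grothendieck fundamental class
\[
[Z]\in\ext^r(\O_Z,\Omega^r_X),
\]
and when $Z$ is the zero locus of a transverse holomorphic section, the Gauss-Bonnet formula expresses this image in terms of curvature. Gillet and \"Unl\"u \cite{GU} showed that $[Z]$ itself is given by curvature. Their main result, \cite[Theorem B]{GU}, assumes that the ideal of $Z$ is generated by a real analytic section $\tau$ of the dual of a holomorphic bundle $E$ of rank $r$ on $X$. They complete the Koszul differential $\itau$ to a differential $\delta$ on $\A^{0,*}_X\otimes\bw E$, obtaining a twisted resolution of $\O_Z$. If $R$ is the curvature of a superconnection $\nabla+\delta$ and $l_\eta$ is multiplication by $\eta$, they prove that the generalized supertrace
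\[
\eta\longmapsto \str(l_\eta R^r/r!)
\]
is a map of complexes representing $[Z]$.

This theorem requires $Z$ to be smooth, requires the pair $(E,\tau)$ to exist, and concerns a single term of $e^R$. Our purpose is to remove all three restrictions.

We first fix some notation. Place the sheaf $\A^{p,q}_X$ of smooth $(p,q)$-forms in degree $q-p$, so that $(\A^{*,*}_X,\dbar)$ resolves $\bigoplus_p\Omega^p_X[p]$. For a closed complex subspace $Z\subset X$, put
\[
\EE(Z,X)=\varprojlim_U\ \bigoplus_p\ext^p_{\O_U}(\O_{Z\cap U},\Omega^p_U),
\]
where $U$ runs over the relatively compact open subsets of $X$. If $Z$ is compact, this is just $\bigoplus_p\ext^p(\O_Z,\Omega^p_X)$. The limit is there because twisted resolutions of finite rank exist over every such $U$, but not always over $X$.

\begin{maintheorem}[{\bf A}]
Let $Z$ be any closed complex subspace of $X$, and let $\F$ be a coherent $\O_Z$-module. Let $T$ and $(P,\delta)$ be twisted resolutions of $\O_Z$ and $\F$ over an open subset of $X$, let $\nabla$ be a $(1,0)$-connection on $P$, and put $R=[\nabla,\delta]$. The module structure of $\F$ lifts to a morphism $l:T\to\END(P)$, and
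\[
\Psi:T\longrightarrow\A^{*,*}_X,\qquad \Psi(\eta)=\str(l_\eta e^R)
\]
is a map of complexes.
\begin{itemize}
\item These maps define a class $\ch_Z(\F)\in\EE(Z,X)$, which is independent of all choices and additive in $\F$. For suitable $T$ and $l$, the form $\Psi(1)$ is the Chern character form $\str(e^R)$.
\item If the support of $\F$ has codimension at least $r$, then the components of $\ch_Z(\F)$ with $p<r$ vanish, and the component with $p=r$ is the fundamental class of the codimension $r$ cycle of $\F$.
\end{itemize}
\end{maintheorem}

Suppose next that $Z$ is a local complete intersection of codimension $r$, possibly singular and non-reduced, with normal bundle $N$. Suppose also that $\F$ is \emph{perfect}, that is, locally of finite projective dimension over $\O_Z$. We show that near $Z$ one can always take
\[
T=\A^{0,*}_X\otimes\bw E,\qquad P=T\otimes V,
\]
where $E$ is a smooth bundle of rank $r$, $V$ is a graded smooth bundle, and $l$ is multiplication. The curvature of $T$ is a derivation $v$, and that of $P$ is $v\otimes1+\rho$ for a matrix $\rho$. In a frame $\theta_1,\dots,\theta_r$ of $E$, put $v_i=v(\theta_i)$ and $J=(\partial v_i/\partial\theta_j)$, and let $\int^B$ denote the coefficient of $\theta_1\cdots\theta_r$.

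\begin{maintheorem}[{\bf B}]
In this situation there is an equality of differential forms
\[
\Psi(\eta)=(-1)^r\int^B\eta\ \str(e^\rho)\,\det\Big(\frac{e^J-1}{J}\Big)\,v_1\cdots v_r
\]
for every local section $\eta$ of $T$. Consequently
\[
\ch_Z(\F)=\ch(\F)\,\Td(N)^{-1}\wedge[Z],
\]
where $\ch(\F)$ and $\Td(N)$ are taken in $\bigoplus_qH^q(Z,\Omega^q_Z)$.
\end{maintheorem}

The theorem of Gillet and \"Unl\"u is the term of lowest degree, for $\F=\O_Z$ and under their hypotheses. Our proof uses neither a deformation to the normal cone nor a limit. The operator $e^v$ is an automorphism of a Grassmann algebra, and we compute its generalized supertrace by a fixed point formula.

For general $Z$, all components of $\ch_Z(\F)$ are determined by the following result. Put $\td_Z(\F)=\Td(X)\,\ch_Z(\F)$.

\begin{maintheorem}[{\bf C}]
Let $f:X'\to X$ be a holomorphic map of complex manifolds which induces a proper map $Z'\to Z$ of closed complex subspaces. For every coherent $\O_{Z'}$-module $\F$,
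\[
f_*\,\td_{Z'}(\F)=\sum_j(-1)^j\,\td_Z(R^jf_*\F)\qquad\text{in }\EE(Z,X).
\]
This property, additivity, and the formula $\td_X(\F)=\Td(X)\ch(\F)$ characterize the classes $\td_Z(\F)$.
\end{maintheorem}

In the projective case it follows that $\Td(X)\Psi$ represents the Todd class of Baum, Fulton and MacPherson \cite{BFM}. We also obtain the Gauss-Bonnet formula of \cite[Theorem A]{GU} without transversality (Corollary~\ref{excess}).

We now describe the relation with earlier work. Twisted resolutions are due to Toledo and Tong \cite{TT}, and their Dolbeault form was developed for all coherent sheaves by Block \cite{Block}. The Riemann-Roch theorem for complex manifolds was proved in Hodge cohomology by O'Brian, Toledo and Tong \cite{OTT}. Grivaux \cite{Gr12}, following Kashiwara, proved it in the local cohomology groups $H^p_Z(X,\Omega^p_X)$. Thus the image of Theorem C in local cohomology is known, and we use the case $Z=X$, $Z'=X'$ in our proof. That image loses information: in Example~\ref{K3}, a nonzero component of $\ch_Z(\F)$ vanishes in local cohomology. Bismut, Shen and Wei \cite{BSW} refined the theorem in a different direction, to Bott-Chern cohomology, which we do not consider.

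The leading term in Theorem A has known counterparts. They are due to Ang\'eniol and Lejeune-Jalabert \cite{ALJ} for cohomological residues, and to L\"ark\"ang and Wulcan \cite{LW18,LW22} and Wei \cite{Wei} for currents. When the $v_i$ have degree at most one in the $\theta_j$, as for a holomorphic section, the identity in Theorem B is a holomorphic version of the formula of Mathai and Quillen \cite{MQ}. The twisting makes the $v_i$ nonlinear, and the point is that an exact formula survives. Yu \cite{Yu} obtained Todd classes from twisted Koszul complexes by homological perturbation, for submanifolds whose first neighborhood splits. The view of the Todd class as the Jacobian of an exponential map appears in Markarian \cite{Mar}. To our knowledge, the exact formula of Theorem B and the computation in $\ext$ of all components for arbitrary $Z$ are new.

Sections 1 and 2 are preliminary. Theorem A combines Proposition~\ref{devissage} with Corollary~\ref{leading}. Theorem B is proved in Sections 4 to 6, and Theorem C in Section 7.

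\section{Twisted Complexes}

This section fixes conventions and provides the resolutions that we need. Manifolds are second countable. Tensor products and commutators follow the sign rule, and the supertrace is extended by $\str(\omega\otimes\varphi)=\omega\,\str(\varphi)$. We identify a smooth bundle with its sheaf of sections. Real analytic data, as in \cite{GU}, are a special case of smooth data.

The sheaf $\A_X=\A_X^{0,0}$ is flat over $\O_X$ \cite[Chapter VI]{Mal}. Hence $\A^{0,*}_X\otimes\F$ is a fine resolution of any $\O_X$-module $\F$. By partitions of unity, the functor of global sections is exact on $\A_X$-modules, and vector bundles are projective $\A_X$-modules.

\begin{definition}
A twisted complex is a module $P=\A^{0,*}_X\otimes V$, where $V$ is a $\mathbb Z$-graded smooth bundle of finite rank, together with a $(0,1)$-superconnection $\delta$ of total degree one and square zero. A morphism is an $\A^{0,*}_X$-linear map of complexes. A twisted resolution of $\F$ is a twisted complex with $\HH^0(P)=\F$ and no other cohomology.
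\end{definition}

Every twisted complex is locally isomorphic to the Dolbeault complex of a bounded complex of holomorphic vector bundles (\cite[Lemma 4.5]{Block}, \cite[Theorem 5.2.1]{BSW}). So its cohomology sheaves are coherent, and tensor products and pull-backs of twisted complexes compute the derived functors. For the same reason, if $M$ is a bounded differential graded $\A^{0,*}_X$-module, the complex $\shom(P,M)$ of $\A^{0,*}_X$-linear maps computes $R\shom_{\O_X}(P,M)$. Since it consists of fine sheaves,
\begin{equation}\label{ff}
\{\text{morphisms }P\to M\}/\text{homotopy}=\hom_{D(\O_X)}(P,M).
\end{equation}

Let $\nabla$ be a $(1,0)$-connection on $V$ preserving the grading. Extend $\nabla$ and $\delta$ to $\A^{*,*}_X\otimes V$ by the Leibniz rule. We call $R=[\nabla,\delta]$ the curvature; it equals $(\nabla+\delta)^2$ if $\nabla^2=0$. It is $\A^{*,*}_X$-linear and of degree zero, it raises the holomorphic degree by one, and $[\delta,R]=0$. It represents the Atiyah class, so $\str(e^R)$ represents the Chern character. As in \cite{GU}, characteristic classes are normalized so that $c_1$ of a line bundle is the class of its curvature.

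The usual inductive construction of twisting differentials will be used three times, in the following form.

\begin{lemma}\label{correct}
Consider a graded module with a second, finite grading, called weight. Let $D=d_0+D'$ be an operator of degree one, where $d_0$ has weight $c$ and square zero, and the components of $D'$ have weight $>c$. Let $\mathfrak j$ be a bigraded Lie algebra of operators which contains $D^2$, is stable under $[d_0,\,\cdot\,]$ and $[D,\,\cdot\,]$, and is acyclic for $[d_0,\,\cdot\,]$. Then $(D-B)^2=0$ for some $B\in\mathfrak j$ of degree one whose components have weight $>c$.
\end{lemma}

\begin{proof}
Let $C$ be the component of $D^2$ of lowest weight $w$. Then $w>2c$, and $[D,D^2]=0$ gives $[d_0,C]=0$. So $C=[d_0,B]$ with $B\in\mathfrak j$ of degree one and weight $w-c>c$. All components of $(D-B)^2=D^2-[D,B]+\frac12[B,B]$ have weight $>w$. Replace $D$ by $D-B$ and repeat.
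\end{proof}

Let $Z\subset X$ be a closed complex subspace with ideal $\I$. Put $\B^{p,q}=\A^{0,q}_X\otimes\Omega^p_Z$ and $\B=\B^{0,0}$. Thus $\B^{*,*}$ is the quotient of $\A^{*,*}_X$ by the ideal generated by $\I$ and $d\I$. It inherits $\partial$ and $\dbar$, and $\B^{p,*}$ is a fine resolution of $\Omega^p_Z$.

\begin{lemma}\label{exist}
Let $\F$ be a perfect $\O_Z$-module. Over any relatively compact open subset of $X$ there are a graded locally free $\B$-module $V_Z$ of finite rank, a flat $(0,1)$-superconnection $\delta_Z$ of degree one on $\B^{0,*}\otimes V_Z$, and a $\B^{0,*}$-linear quasi-isomorphism $e:\B^{0,*}\otimes V_Z\to\A^{0,*}_X\otimes\F$.
\end{lemma}

\begin{proof}
By flatness, $\A_X\otimes\F$ locally has finite free resolutions over $\B$. Near a compact set their lengths are bounded, and a partition of unity gives a surjection onto $\A_X\otimes\F$ from a free module of finite rank. By Schanuel's lemma we may repeat this with the kernel, and some later kernel is locally free. This gives a finite resolution $e:(V_Z,d_0)\to\A_X\otimes\F$.

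Choose a $(0,1)$-connection $\Dbar$ on $V_Z$. Since $V_Z^0$ is projective, we can arrange that $e\Dbar=\dbar e$. Apply Lemma~\ref{correct} to $D=d_0+\Dbar$, with the form degree as weight, and with $\mathfrak j$ the linear endomorphisms $B$ such that $eB=0$. This $\mathfrak j$ is acyclic because $\ker e$ is $d_0$-acyclic. For the resulting differential, $e$ is a map of complexes, and filtering by form degree shows that it is a quasi-isomorphism.
\end{proof}

Taking $Z=X$, we see that coherent sheaves have twisted resolutions over relatively compact open sets. For general $Z$, the Chern character $\ch(\F)\in\bigoplus_qH^q(Z,\Omega^q_Z)$ is represented by $\str\exp[\nabla,\delta_Z]$. If $Z$ is smooth, restriction of forms to $Z$ turns this into the representative described above.

\section{Direct Images and Fundamental Classes}

Here we describe the operations on the groups $\EE(Z,X)$. An identity in $\EE(Z,X)$ can be checked near each compact subset of $X$. By \emph{shrinking} we mean replacing $X$ by a neighborhood of a fixed compact subset, and each space over $X$ by the inverse image of that neighborhood. We may shrink finitely many times in a proof. We may also replace $X$ by a neighborhood of $Z$, which does not change the $\ext$ groups. In this way we treat elements of $\EE(Z,X)$ as morphisms $\O_Z\to\A^{*,*}_X$ in the derived category. The target may be replaced by the quasi-isomorphic complex of currents $\D^{*,*}_X$.

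For a holomorphic map $f:X'\to X$, let $f_*:f_!\D^{*,*}_{X'}\to\D^{*,*}_X$ be the direct image of currents multiplied by $(\sqrt{-1}/2\pi)^{\dim X'-\dim X}$. It is a map of complexes of degree zero. If $f$ induces a proper map $Z'\to Z$ and $a\in\EE(Z',X')$, define $f_*a\in\EE(Z,X)$ to be the composite
\[
\O_Z\longrightarrow Rf_!\O_{Z'}\stackrel{a}{\longrightarrow}f_!\D^{*,*}_{X'}\longrightarrow\D^{*,*}_X .
\]
This is compatible with composition of maps. Suppose that $f$ itself is proper, and let $\epsilon:T\to\O_Z$ be a morphism in the derived category from a twisted complex. Let $\psi:f^*T\to\A^{*,*}_{X'}$ represent the composite of $f^*T\to\O_{Z'}$ with $a$. By naturality of the adjunction map $T\to f_*f^*T$,
\begin{equation}\label{push}
(f_*a)\circ\epsilon\quad\text{is represented by}\quad\eta\longmapsto f_*\psi(f^*\eta).
\end{equation}

If $Z_0\subset Z$ is an irreducible analytic subset and $g:Y\to Z_0$ is a resolution of singularities, the \emph{fundamental class} of $Z_0$ is $g_*1\in\EE(Z,X)$. By \eqref{push} it is given by the current of integration over $Z_0$, so it does not depend on $g$. We extend the definition to cycles by linearity. Lemma~\ref{gysin} will show that for a submanifold this is Grothendieck's class.

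Write $G_0(Z)$ for the Grothendieck group of coherent $\O_Z$-modules. On these groups put $f_!=\sum(-1)^jR^jf_*$. For $\F$ coherent on $Z$, put $f^![\F]=\sum(-1)^j[L_jf^*\F]\in G_0(f^{-1}Z)$, where the derived pull-back is taken along $X'\to X$. If $f$ is a proper modification of manifolds, then $Rf_*\O_{X'}=\O_X$, so $Rf_*Lf^*\F=\F$. The spectral sequence with terms $R^af_*L_bf^*\F$ consists of $\O_Z$-modules, and therefore
\begin{equation}\label{proj}
f_!f^![\F]=[\F]\qquad\text{in }G_0(Z).
\end{equation}

We shall use the following two theorems.

\begin{theorem}[{\cite{OTT}, \cite[Theorem 1.3]{Gr12}}]\label{GRR}
If $h:Y'\to Y$ is a proper holomorphic map of complex manifolds and $\G$ is coherent on $Y'$, then $h_*(\ch(\G)\Td(Y'))=\ch(h_!\G)\Td(Y)$ in $\bigoplus_pH^p(Y,\Omega^p_Y)$.
\end{theorem}

\begin{theorem}[Hironaka; see \cite{BM,Wl}]\label{hironaka}
Let $Z\subset X$ be reduced and of pure dimension, with singular locus $\Sigma$. After shrinking, there is a proper modification of manifolds $\pi:\widetilde X\to X$, which is an isomorphism over $X\setminus\Sigma$, such that the strict transform of $Z$ is smooth and $\pi^{-1}(\Sigma)$ is a finite union of smooth hypersurfaces.
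\end{theorem}

\section{Generalized Supertraces}

In this section we construct $\ch_Z$. The supertrace of \cite[\S6]{GU} uses the product of an exterior algebra. All that is really needed is an action up to homotopy, which need not be associative.

\begin{definition}
A twisted complex $T$ is augmented over $Z$ if $\HH^j(T)=0$ for $j>0$ and $\HH^0(T)$ is identified with $\O_Z$. We write $\epsilon:T\to\O_Z$ for the resulting morphism in the derived category. An action of $T$ on a twisted complex $P$ is a morphism $l:T\otimes P\to P$, or equivalently $l:T\to\END(P)$, such that $1\in\HH^0(T)$ acts as the identity on $\HH^*(P)$. We put
\[
\Psi_P(\eta)=\str(l_\eta e^R).
\]
\end{definition}

Since $[\delta,R]=0$ and $\str[\delta,\varphi]=\dbar\,\str(\varphi)$, the map $\varphi\mapsto\str(\varphi e^R)$ is a morphism $\END(P)\to\A^{*,*}_X$. Hence so is its composite $\Psi_P$ with $l$. For an exterior algebra acting on itself, $\Psi_P$ is the generalized supertrace of $e^R$ in the sense of \cite{GU}. The sign $(-1)^{|\eta|}$ which appears there arises here from moving $l_\eta$ past a form.

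The next result is a form of the additivity of traces (compare \cite[Chapter V]{Ill}). Its identities are understood over relatively compact open sets.

\begin{proposition}\label{devissage}
There is a unique homomorphism $\ch_Z:G_0(Z)\to\EE(Z,X)$ such that
\begin{equation}\label{dev}
[\Psi_P]=\sum_j(-1)^j\,\ch_Z(\HH^jP)\circ\epsilon
\end{equation}
for every $T$ augmented over $Z$, every $P$ with an action of $T$, and every connection on $P$. It is compatible with enlarging $Z$. Every twisted resolution $P$ of a coherent $\O_Z$-module admits an action of $T$. For a suitable resolution $T$ of $\O_Z$ and a suitable action, $\Psi_P(1)=\str(e^R)$.
\end{proposition}

\begin{proof}
Fix $T$. Suppose that $P$ has no cohomology above degree $j$ and that $Q$ has cohomology only in degree $j$. Then
\begin{equation}\label{top}
\hom_{D(\O_X)}(T\otimes P,Q)=\hom(\O_Z\otimes\HH^jP,\HH^jQ).
\end{equation}
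By \eqref{ff}, a twisted resolution of an $\O_Z$-module therefore has an action, unique up to homotopy.

Now let $P$ and $Q$ be as in \eqref{top}, each with an action and a connection. Let $u:P\to Q$ be a morphism with $\HH^j(u)$ surjective. By \eqref{top}, $u$ commutes with the actions up to homotopy. A choice of homotopy gives a morphism $T\otimes C\to C$, where $C=\mathrm{Cone}(u)[-1]$. It is triangular for the decomposition $C=P\oplus Q[-1]$, with the given actions on the diagonal. It is an action, because $\HH^*C\to\HH^*P$ is injective. The curvature of the direct sum connection on $C$ is triangular in the same sense. Hence
\begin{equation}\label{cone}
\Psi_C=\Psi_P-\Psi_Q .
\end{equation}
If $C$ is acyclic, then so is $\END(C)$, and $[\Psi_C]=0$.

We apply \eqref{cone} three times. First let $u$ be a quasi-isomorphism between two resolutions of $\F$. This shows that the class $c_T(\F)$ of $\Psi_P$, for $P$ a resolution of $\F$, is independent of $P$, of the action and of the connection. Next let $u$ lift a surjection of $\O_Z$-modules. Then $C$ resolves the kernel, so $c_T$ is additive. Finally let $P$ be arbitrary, and let $u$ be the map to a shifted resolution of its top cohomology sheaf. Induction on the number of nonzero cohomology sheaves gives $[\Psi_P]=\sum(-1)^jc_T(\HH^jP)$.

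Suppose that $T'$ is augmented over $Z'\supset Z$ and that $t:T'\to T$ induces the quotient map $\O_{Z'}\to\O_Z$. An action of $T$ gives an action of $T'$, so $c_{T'}(\F)=c_T(\F)\circ t$. When $T$ resolves $\O_Z$, such a $t$ always exists by \eqref{ff}. Thus $\ch_Z=c_T$, for $T$ a resolution of $\O_Z$, is well defined, satisfies \eqref{dev}, and is compatible with enlarging $Z$.

For the last assertion, replace $T$ by the mapping cylinder of a morphism $\A^{0,*}_X\to T$ lifting $\O_X\to\O_Z$. Then $\A^{0,*}_X$ is a subcomplex of $T$ and a direct summand of the underlying module. We have $l_1-\mathrm{id}=[\delta,h]$ for some $h$. Extend $1\mapsto h$ to a linear map $T\to\END(P)$ of degree $-1$, and subtract its boundary from $l$. The new action has $l_1=\mathrm{id}$.
\end{proof}

\begin{corollary}\label{modif}
Let $\pi:\widetilde X\to X$ be a proper modification of manifolds, and let $W=\pi^{-1}Z$ be the inverse image subspace. Then $\pi_*\td_W(\pi^!\F)=\td_Z(\F)$ for every coherent $\O_Z$-module $\F$.
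\end{corollary}

\begin{proof}
Let $T$ and $P$ resolve $\O_Z$ and $\F$. The complex $\pi^*T$ is augmented over $W$. A local cocycle of $T$ representing $1$ acts on $P$ by an operator which is locally homotopic to the identity. This property is preserved by pull-back, so $\pi^*l$ is an action on $\pi^*P$. By \eqref{dev}, $\Psi_{\pi^*P}$ represents $\ch_W(\pi^!\F)\circ\epsilon$.

For the pulled-back connection we have $\Psi_{\pi^*P}(\pi^*\eta)=\pi^*\Psi_P(\eta)$. Let $\gamma$ be a Todd form of $\widetilde X$. By \eqref{push}, the class $\pi_*\td_W(\pi^!\F)$ is represented by
\[
\eta\longmapsto\pi_*\big(\gamma\wedge\pi^*\Psi_P(\eta)\big)=\pi_*(\gamma)\wedge\Psi_P(\eta).
\]
By Theorem~\ref{GRR} for $\O_{\widetilde X}$, the current $\pi_*\gamma$ is $\dbar$-cohomologous to a Todd form of $X$.
\end{proof}

\section{A Fixed Point Formula for Grassmann Algebras}

This section is purely algebraic. Its result, Proposition~\ref{key}, is the identity behind Theorem B.

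Let $k$ be a commutative superalgebra over $\CC$, and let $S=k[\theta_1,\dots,\theta_r]$ with the $\theta_i$ odd. Let $\partial_i$ be the odd $k$-linear derivation with $\partial_i\theta_j=\delta_{ij}$. Define $\int^B:S\to k$ by $\int^Bc\,\theta_1\cdots\theta_r=c$ for $c\in k$, and by zero on monomials of lower degree. We write $\eta$ for $l_\eta$.

The following lemma is an instance of Berezin's expression of a trace as an integral \cite{Ber}. Its integrand contains the delta function of the fixed locus of $g$.

\begin{lemma}\label{fixed}
If $g$ is an even $k$-algebra endomorphism of $S$ and $\eta\in S$, then
\[
\str(\eta g)=(-1)^r\int^B\eta\,u_1\cdots u_r,\qquad u_i=g(\theta_i)-\theta_i .
\]
\end{lemma}

\begin{proof}
Expanding products of the $\theta_i+u_i$ gives Taylor's formula
\[
g=\sum_{s\ge0}\ \sum_{i_1<\dots<i_s}u_{i_1}\cdots u_{i_s}\,\partial_{i_s}\cdots\partial_{i_1}.
\]
In one variable the operators $1,\theta,\partial$ have supertrace zero, and $\theta\partial$ has supertrace $-1$. The supertrace is multiplicative on tensor products. So for $a\in S$, the supertrace of $a\,\partial_{i_s}\cdots\partial_{i_1}$ is zero if $s<r$, and is $(-1)^r\int^Ba$ if $s=r$.
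\end{proof}

Let $v$ be an even $k$-linear derivation of $S$. Put $v_i=v(\theta_i)$ and $J_{ij}=\partial_jv_i$, so that the $v_i$ are odd and the $J_{ij}$ are even. Let $V$ be a finite dimensional super vector space, and let $\rho\in S\otimes\mathrm{End}(V)$ be even. Assume that the coefficients of the $v_i$ and of $\rho$ lie in a nilpotent ideal of $k$, so that all series below are finite.

\begin{proposition}\label{key}
For $\eta\in S$, the supertrace on $S\otimes V$ satisfies
\[
\str(\eta\,e^{v+\rho})=(-1)^r\int^B\eta\ \str(e^\rho)\,\det\Big(\frac{e^J-1}{J}\Big)\,v_1\cdots v_r ,
\]
where $\str(e^\rho)\in S$ is the supertrace over $V$.
\end{proposition}

\begin{proof}
Let $\mathfrak a$ be the ideal of $S$ generated by $v_1,\dots,v_r$. Since $v=\sum v_j\partial_j$ and $v_j^2=0$,
\begin{equation}\label{ideal}
v(S)\subset\mathfrak a,\qquad \mathfrak a\cdot v_1\cdots v_r=0 .
\end{equation}
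We have $v(v_i)=\sum_jJ_{ij}v_j$. Define even matrices by $M_1=1$ and $M_{m+1}=v(M_m)+M_mJ$. By induction, $v^m(\theta_i)=\sum_j(M_m)_{ij}v_j$ and $M_m\equiv J^{m-1}$ modulo $\mathfrak a$. Hence $u_i=e^v(\theta_i)-\theta_i$ equals $\sum_jM_{ij}v_j$, where
\[
M=\sum_{m\ge1}\frac{M_m}{m!}\equiv\frac{e^J-1}{J}\pmod{\mathfrak a}.
\]
Since the $v_j$ anticommute, \eqref{ideal} gives
\begin{equation}\label{jac}
u_1\cdots u_r=\det(M)\,v_1\cdots v_r=\det\Big(\frac{e^J-1}{J}\Big)v_1\cdots v_r .
\end{equation}

The operators $e^{t(v+\rho)}$ and $e^{tv}$ on $S\otimes V$ are both semilinear for the automorphism $e^{tv}$ of $S$. So $U(t)=e^{t(v+\rho)}e^{-tv}$ is a matrix with entries in $S[t]$. It satisfies
\[
U'=\rho U+[v,U],\qquad U(0)=1 .
\]
The matrix $[v,U]$ is obtained by applying $v$ to the entries of $U$, so it vanishes modulo $\mathfrak a$. Therefore $U(1)\equiv e^\rho$ modulo $\mathfrak a$. Taking the supertrace over $V$ first, and then using Lemma~\ref{fixed}, we get
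\[
\str(\eta\,e^{v+\rho})=\str\big(\eta\ \str(U(1))\,e^v\big)=(-1)^r\int^B\eta\ \str(U(1))\,u_1\cdots u_r .
\]
Now substitute \eqref{jac}, and use \eqref{ideal} to replace $U(1)$ by $e^\rho$.
\end{proof}

\section{Twisted Koszul Resolutions}

In this section and the next, $Z$ is a local complete intersection of codimension $r$, and $N^\vee=\I/\I^2$. We show that the resolutions in Theorem B exist in a neighborhood of $Z$.

\begin{lemma}\label{extend}
A locally free $\B$-module of bounded rank is of the form $V/\I V$ for a smooth bundle $V$ on a neighborhood of $Z$.
\end{lemma}

\begin{proof}
The module has a finite trivializing cover, since $Z$ has finite dimension. By a partition of unity it is the image of an idempotent matrix over $\B$. Lift this to a matrix $a$ over $\A_X$. The entries of $b=a^2-a$ lie in $\I\A_X$, so near $Z$ the binomial series defines the smooth matrix
\[
a'=\tfrac12+(a-\tfrac12)(1+4b)^{-1/2}.
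\]
It is idempotent, because $(a-\frac12)^2=\frac14(1+4b)$. Moreover $a'-a$ is a smooth multiple of $b$. Take for $V$ the image of $a'$.
\end{proof}

Choose in this way a bundle $E$ with $E/\I E=\B\otimes N^\vee=\I\A_X/\I^2\A_X$, and lift the quotient map to $\tau:E\to\I\A_X$. By Nakayama's lemma, $\tau$ is surjective near $Z$. What follows applies to any bundle $E$ of rank $r$ with a surjection $\tau:E\to\I\A_X$. In particular it applies on all of $X$ to the data of \cite{GU}.

Let $f_1,\dots,f_r$ generate $\I$ near $x\in Z$, and choose sections $\theta_i$ of $E$ with
\begin{equation}\label{frame}
\tau(\theta_i)=f_i .
\end{equation}
The $f_i$ form a basis of the fiber of $\I\A_X=\A_X\otimes\I$ at $x$, so the $\theta_i$ form a frame near $x$. By flatness, $(\bw E,\itau)$ is therefore a resolution of $\B$. Place $E$ in degree $-1$, and put $T=\A^{0,*}_X\otimes\bw E$. The kernel $\K$ of the projection $\epsilon:T\to\B^{0,*}$ is acyclic for $\itau$.

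The first part of the next proposition is the construction of \cite[\S8]{GU}, which does not need a holomorphic structure on $E$.

\begin{proposition}\label{koszul}
\textup{(a)} There is a derivation $\delta=\itau+\Dbar+a_2+\cdots$ of $T$, where $\Dbar$ is a $(0,1)$-connection and $a_j$ has form degree $j$, which makes $T$ a twisted resolution of $\O_Z$ with augmentation $\epsilon$.

\textup{(b)} Let $(V_Z,\delta_Z)$ resolve $\F$ as in Lemma~\ref{exist}, and let $V$ extend $V_Z$. Then $\delta_Z$ lifts to a differential on $P=T\otimes V$ which makes $P$ a differential graded $T$-module and a twisted resolution of $\F$.
\end{proposition}

\begin{proof}
(a) Let $D$ be the sum of $\itau$ and any $(0,1)$-connection on $E$, extended as a derivation. Then $\epsilon D=\dbar\epsilon$. Let $\mathfrak j$ consist of the $\A^{0,*}_X$-linear derivations $T\to\K$; it contains $D^2$. Restriction to $E$ identifies $(\mathfrak j,[\itau,\,\cdot\,])$ with $\hom(E,(\K,\itau))$, which is acyclic. Apply Lemma~\ref{correct} with the form degree as weight. Filtering by form degree shows that $\K$ is acyclic for the resulting differential.

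(b) Combine $\delta$ with a $(0,1)$-connection on $V$ to get an operator on $T\otimes V$. Add a section of $\A^{0,*}_X\otimes\END(V)$ so that the sum $D$ lifts $\delta_Z$. Then $D$ satisfies the Leibniz rule over $(T,\delta)$. So $D^2$ is $T$-linear, and it belongs to $\mathfrak j=\Gamma(\K\otimes\END(V))$.

Take as weight the sum of the form degree and the exterior degree. Then $\itau$ has weight $-1$, and the other components of $D$ have weight $\ge0$. Lemma~\ref{correct} gives the differential. The kernel of $P\to\B^{0,*}\otimes V_Z$ is $\K\otimes V$. It is acyclic: the lowest weight component of a cocycle is $\itau$-closed, hence $\itau$-exact, and so can be removed by subtracting a coboundary.
\end{proof}

If $\F$ is a vector bundle on $Z$, we can take $V_Z=\B\otimes\F$ and $\delta_Z=\dbar$. Then $P$ exists on a neighborhood of all of $Z$, and Theorem B holds in the $\ext$ groups themselves, even if $Z$ is not compact.

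\section{Comparison with the Todd Class}

We now prove Theorem B. Restriction to $\bw^rE$, followed by reduction modulo $\I$, gives a map
\begin{equation}\label{fli}
\shom(T,\A^{p,*}_X)\longrightarrow\shom_{\O_Z}(\bw^rN^\vee,\A^{p,*}_X\otimes\O_Z).
\end{equation}
This is a map of complexes. Indeed, on $\bw^rE$ the $a_j$ vanish for reasons of degree, and $\itau$ takes values in $\I T$. Moreover $[\Dbar,\itau]=0$ shows that $\Dbar$ induces $\dbar$ on $E/\I E=\B\otimes N^\vee$.

The dual of the Koszul complex of a regular sequence has cohomology only in the top degree. Filtering by form degree, we see that \eqref{fli} is a quasi-isomorphism. It realizes the usual isomorphism
\[
\ext^p(\O_Z,\Omega^p_X)=H^{p-r}\big(Z,\shom(\bw^rN^\vee,\Omega^p_X\otimes\O_Z)\big).
\]
The Grothendieck class $[Z]$ corresponds to $f_1\wedge\dots\wedge f_r\mapsto df_1\wedge\dots\wedge df_r$. For $\alpha\in H^q(Z,\Omega^q_Z)$, represented in $\B^{q,q}$, we write $\alpha\wedge[Z]$ for the class of
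\[
f_1\wedge\dots\wedge f_r\longmapsto\alpha\wedge df_1\wedge\dots\wedge df_r .
\]
This makes sense because $d\I\wedge df_1\wedge\dots\wedge df_r$ vanishes modulo $\I$.

Choose $(1,0)$-connections on $E$ and $V$, and give $T$ and $P$ the induced connections. The curvature $v$ of $T$ is a commutator of derivations, hence an $\A^{*,*}_X$-linear derivation of $S=\A^{*,*}_X\otimes\bw E$. The curvature $R$ of $P$ satisfies $R(\eta x)=v(\eta)x+\eta R(x)$. So $\rho=R-v\otimes1$ is a section of $S\otimes\END(V)$.

\begin{theorem}\label{lci}
Let $T$ act on $P$ by multiplication. Then
\[
\Psi_P(\eta)=(-1)^r\int^B\eta\,w\,v_1\cdots v_r,\qquad w=\str(e^\rho)\det\Big(\frac{e^J-1}{J}\Big),
\]
and $\Psi_P$ represents $\ch(\F)\Td(N)^{-1}\wedge[Z]$.
\end{theorem}

\begin{proof}
The formula is Proposition~\ref{key}, applied in local frames with $k=\A^{*,*}_X$. The nilpotent ideal consists of the forms of positive holomorphic degree.

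To find the class, use a frame \eqref{frame}. Denote the component of exterior degree zero by a superscript $0$. Moving the $r$ odd forms $v_i^0$ past $\theta_1\cdots\theta_r$ cancels the sign, so
\[
\Psi_P(\theta_1\cdots\theta_r)=w^0\,v_1^0\cdots v_r^0 .
\]
Here $v_i^0=\partial f_i+\itau\nabla\theta_i\equiv df_i$ modulo $\I$. By \eqref{fli}, it remains to identify the image of $w$ under the projection $\epsilon:S\to\B^{*,*}$.

We have $\epsilon\nabla=\partial\epsilon$ and $\epsilon\delta=\dbar\epsilon$, so $\epsilon v=0$. Since the differential of $P$ lifts $\delta_Z$, it follows that $\epsilon(\rho)=[\nabla,\delta_Z]$. Thus $\epsilon(\str(e^\rho))$ represents $\ch(\F)$. The part of $v$ which preserves the exterior degree is $[\nabla,\Dbar]$. So $\epsilon(J)$ is a curvature matrix $\Theta$ of $N^\vee$, and $\det((e^\Theta-1)/\Theta)$ represents $\Td(N)^{-1}$.
\end{proof}

To use this in the next section, we compare $\alpha\wedge[Z]$ with the direct image of Section 2.

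\begin{lemma}\label{gysin}
If $i:Z\to X$ is the inclusion of a submanifold, then $i_*\alpha=\alpha\wedge[Z]$ for all $\alpha\in H^q(Z,\Omega_Z^q)$.
\end{lemma}

\begin{proof}
By \eqref{push}, $i_*$ is induced by the map of complexes of fine sheaves
\[
\B^{q,*}\longrightarrow\shom(T,\D^{q+r,*}_X),\qquad\alpha\longmapsto\big(\eta\mapsto i_*(\alpha\wedge\epsilon(\eta))\big),
\]
where forms are first restricted to $Z$. Each side has a single cohomology sheaf, namely $\Omega^q_Z$ and $\sext^r(\O_Z,\Omega^{q+r}_X)$, and these lie in the same degree. So it suffices to compare the induced maps of these sheaves. That is a local question. Both maps are linear over holomorphic forms on $X$, so we may take $\alpha=1$.

Let $T$ be the Dolbeault complex of the Koszul complex of coordinates $z_1,\dots,z_r$ defining $Z$. Then $[Z]$ is represented by the morphism $\kappa$ which sends $\theta_1\cdots\theta_r$ to $dz_1\wedge\dots\wedge dz_r$ and the other monomials to zero. If $r=1$, define $h$ by $h(1)=dz_1/z_1$ and $h(\theta_1)=0$. Cauchy's formula gives $\dbar(dz_1/z_1)=-i_*1$ in our normalization. Hence $\dbar h+h\delta=\kappa-i_*\epsilon$. For general $r$, both $\kappa$ and $i_*\epsilon$ are external tensor products of these maps in the separate variables, so they are again homotopic.
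\end{proof}

\section{Arbitrary Subspaces}

In this section we prove Theorem C and finish the proof of Theorem A. The reduction to submanifolds by resolution of singularities follows a familiar pattern (compare \cite{Gr10}). What allows it to be carried out in $\ext$ is Corollary~\ref{modif}.

\begin{lemma}\label{generate}
Let $\F$ be a coherent $\O_Z$-module whose support has dimension at most $m$, and let $g:Y\to\mathrm{supp}\,\F$ resolve the singularities of the reduced support. Over a relatively compact open subset of $Z$ we can write
\[
[\F]=g_![\G]+\sum_\nu\pm\,(g_\nu)_![\G_\nu]
\]
in $G_0$, where the sum is finite and the $g_\nu$ are proper maps from manifolds of dimension $<m$. The generic rank of $\G$ over each component of the support is the multiplicity of $\F$ along it.
\end{lemma}

\begin{proof}
Over such an open set, the filtration of $\F$ by powers of the ideal of its reduced support is finite. Let $\F'$ be the associated graded sheaf, and put $\G=g^*\F'$. The kernel and cokernel of $\F'\to g_*\G$, and the higher direct images of $\G$, have supports of dimension $<m$. Apply induction on $m$.
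\end{proof}

\begin{theorem}\label{smoothsource}
Let $g:Y\to Z$ be a proper holomorphic map from a complex manifold. For every coherent sheaf $\G$ on $Y$,
\[
\td_Z(g_!\G)=g_*\big(\ch(\G)\Td(Y)\big)\qquad\text{in }\EE(Z,X).
\]
\end{theorem}

\begin{proof}
Call a proper map $g:Y\to X$ \emph{good} if the formula holds for all $\G$ when $Z$ is the reduced image of $g$. It then holds for every larger $Z$, by Proposition~\ref{devissage}. We must show that every $g$ is good.

\emph{Step 1}: Closed embeddings are good. This follows from Theorem~\ref{lci} and Lemma~\ref{gysin}, since coherent sheaves on $Y$ are perfect and $\Td(X)|_Y=\Td(Y)\Td(N)$.

\emph{Step 2}: Let $h:Y'\to Y$ be a proper surjective map of manifolds. If $g$ is good, then so is $gh$, by Theorem~\ref{GRR}. If $h$ is a modification the converse also holds, because $h_!$ is surjective by \eqref{proj}.

\emph{Step 3}: We argue by induction on $m=\dim g(Y)$, for all ambient manifolds at once. Only finitely many components of $Y$ meet the inverse image of a compact set, so we may suppose that $Y$ is connected. Then $Z=g(Y)$ is irreducible. If it is smooth, Steps 1 and 2 apply; this covers $m=0$.

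Otherwise let $\Sigma$ be its singular locus, so that $g^{-1}(\Sigma)$ is nowhere dense in $Y$. Shrink, and take $\pi:\widetilde X\to X$ as in Theorem~\ref{hironaka}. Let $Y_0$ be the strict transform of $Z$, let $Y_1,\dots,Y_s$ be the smooth hypersurfaces whose union is $\pi^{-1}(\Sigma)$, and put $W=\pi^{-1}Z$. We claim that
\begin{equation}\label{claim}
\pi_*\td_W(\xi)=\td_Z(\pi_!\xi)\qquad\text{for all }\xi\in G_0(W).
\end{equation}

If $\xi$ is the class of a coherent sheaf $\G$ on $Y_j$, then by Step 1 the left side is
\begin{equation}\label{left}
(\pi|_{Y_j})_*\big(\ch(\G)\Td(Y_j)\big).
\end{equation}
For $j\ge1$ the image of $Y_j$ lies in $\Sigma$, so $\pi|_{Y_j}$ is good by induction, and \eqref{claim} holds for this $\xi$. After shrinking, a coherent $\O_W$-module supported on $\pi^{-1}(\Sigma)$ is killed by a product of powers of the ideals of $Y_1,\dots,Y_s$. It then has a finite filtration whose quotients are sheaves on these hypersurfaces. So \eqref{claim} holds for all such modules.

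It also holds for $\xi=\pi^!\F$, by Corollary~\ref{modif} and \eqref{proj}. Now let $\G$ be any coherent $\O_W$-module, and put $\F=\pi_*\G$. The kernel and cokernel of $\pi^*\F\to\G$, and the sheaves $L_j\pi^*\F$ for $j>0$, are supported on $\pi^{-1}(\Sigma)$. So $[\G]-\pi^![\F]$ is a combination of classes already treated. This proves \eqref{claim}.

\emph{Step 4}: By \eqref{claim} and \eqref{left} with $j=0$, the map $\pi|_{Y_0}$ is good. Let $Y'$ be a resolution of the closure of $Y\setminus g^{-1}(\Sigma)$ in $Y\times_ZY_0$. The map $Y'\to X$ factors through a proper surjection onto $Y_0$, so it is good by Step 2. Since $Y'\to Y$ is a modification, $g$ is good by Step 2 again.
\end{proof}

\begin{proof}[Proof of Theorem C]
The inverse image in $Z'$ of a relatively compact open subset of $X$ is relatively compact. By Lemma~\ref{generate} it therefore suffices to treat a class $g_![\G]$, where $g:Y\to Z'$ is proper and $Y$ is a manifold. Applying Theorem~\ref{smoothsource} to $g$ and to $fg$, we get
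\[
f_*\td_{Z'}(g_!\G)=(fg)_*\big(\ch(\G)\Td(Y)\big)=\td_Z(f_!g_!\G).
\]
Uniqueness also follows from Lemma~\ref{generate}.
\end{proof}

\begin{corollary}\label{leading}
Suppose that the support of $\F$ has codimension at least $r$. Let $Z_j$ be its components of codimension $r$, and let $m_j$ be the multiplicity of $\F$ along $Z_j$. Then $\ch_Z(\F)$ has no components with $p<r$, and its component with $p=r$ is the fundamental class of $\sum m_jZ_j$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{smoothsource} to each term in Lemma~\ref{generate}, with $m=\dim X-r$. The direct image from a manifold $Y$ raises $p$ by $\dim X-\dim Y$. So the only contribution with $p\le r$ comes from the rank of $\G$ over the $Z_j$. Multiplying by $\Td(X)^{-1}$ does not change this leading term.
\end{proof}

Theorem A is now proved in full.

\begin{remark}
Let $X$ be projective. The fundamental class of cycles commutes with proper direct images, because currents of integration do. It vanishes on the divisor of a rational function on a subvariety of $Z$, as one sees on a resolution of that subvariety. So it defines a map $A_*(Z)_{\mathbb Q}\to\EE(Z,X)$. The Riemann-Roch transformation of \cite{BFM} sends $g_![\G]$ to $g_*(\ch(\G)\Td(Y)\cap[Y])$ for $Y$ smooth. By Lemma~\ref{generate} and Theorem~\ref{smoothsource}, its image in $\EE(Z,X)$ is $\td_Z$.
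\end{remark}

Finally, let $E$ be a holomorphic bundle of rank $r$ with a $(1,0)$-connection. Let $\tau$ be any holomorphic section of $E^\vee$ whose zero space $Z$ is nowhere dense. Then $T=(\A^{0,*}_X\otimes\bw E,\dbar+\itau)$ is augmented over $Z$, though it need not be a resolution. Let $\pi:\widetilde X\to X$ be a proper modification of manifolds such that $\pi^{-1}Z$ is a Cartier divisor $D$. Then $Q=\pi^*E^\vee/\O(D)$ is a vector bundle.

\begin{corollary}\label{excess}
The formula $\Phi(\eta)=(-1)^r\int^B\eta\,v_1\cdots v_r$ defines a map of complexes $T\to\A^{r,*}_X$, and $\Phi(1)$ is the $r$-th Chern form of $E^\vee$. It represents
\[
\pi_*\big(c_{r-1}(Q)\wedge[D]\big)\circ\epsilon ,
\]
the analogue in $\ext$ of the localized top Chern class of \cite[\S14.1]{Ful}.
\end{corollary}

\begin{proof}
Here $v_i=v_i^0+\sum_j\Theta_{ij}\theta_j$, where $\Theta$ is the curvature matrix of $E$. So $J=\Theta$ and $\Phi(1)=\det(-\Theta)$. Proposition~\ref{key} gives $\Phi=\Td(E^\vee)\,\Psi_T$, where $\Td(E^\vee)$ is the Todd form. In particular $\Phi$ is a map of complexes.

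The cohomology sheaves of $\pi^*T$ are $\HH^{-j}=\bw^jQ^\vee|_D$. By \eqref{dev} and Theorem~\ref{lci}, $\pi^*\Phi$ represents the composite with $\epsilon$ of
\[
\Td(\pi^*E^\vee)\,\Td(\O(D))^{-1}\sum_j(-1)^j\ch(\bw^jQ^\vee)\wedge[D]=c_{r-1}(Q)\wedge[D].
\]
Since $\pi_*\pi^*$ is the identity on forms, the result follows from \eqref{push}.
\end{proof}

\section{Two Examples}

The first example shows that $\ch_Z(\F)$ is not determined by its image in local cohomology, even if $Z$ is smooth and compact.

\begin{example}\label{K3}
Let $Z$ be a K3 surface with an ample line bundle $L$ and a holomorphic symplectic form $\sigma$. Choose $\kappa\in H^1(Z,T_Z)$ whose contraction with $\sigma$ is $c_1(L)$, and a deformation of $Z$ over a disc with Kodaira-Spencer class $\kappa$. Let $X\to\Delta$ be its pull-back under $t\mapsto t^2$, so that $Z=\{t=0\}$. By Theorem B, the component of $\ch_Z(L)$ with $p=2$ is $c_1(L)\wedge[Z]$.

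The Kodaira-Spencer class of $X/\Delta$ is $2t\kappa$ modulo $t^2$. Up to sign, contraction with it is the extension class of
\[
0\to\Omega^1_{X/\Delta}\wedge dt\to\Omega^2_X\to\Omega^2_{X/\Delta}\to0 .
\]
For $j\ge1$ we have $\ext^2(\O_X/t^j,\Omega^2_X)=H^1(X,t^{-j}\Omega^2_X/\Omega^2_X)$, and our class corresponds to $\pm c_1(L)\wedge dt/t$. For $j=1$ it is nonzero, because the sequence splits on $Z$. For $j=2$, extend $\sigma$ to a relative form. The connecting homomorphism sends $\sigma/t^2$ to $\pm2c_1(L)\wedge dt/t$, so our class becomes zero. It therefore vanishes in $H^2_Z(X,\Omega^2_X)$.
\end{example}

The second example explains why a holomorphic structure on $E$ plays no part in Theorem B. One might hope to strengthen \cite[Theorem B]{GU} so that the value at $1$ is the top Chern form of the given holomorphic bundle $E^\vee$, as in Corollary~\ref{excess}. This is impossible, even in Dolbeault cohomology.

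\begin{example}
Let $X$ be the Calabi-Eckmann threefold, the quotient of $(\CC^2\setminus0)^2$ by the action $s\cdot(z,w)=(e^sz,e^{\sqrt{-1}s}w)$ of $\CC$. Let $Z=\{z_1=0\}$. The function $\tau=z_1|z|^{-1}|w|^{\sqrt{-1}}$ is invariant and real analytic, and it generates the ideal of $Z$. So the hypotheses of \cite[Theorem B]{GU} hold with $E=\O_X$, for which $c_1(E^\vee)=0$.

If $[Z]$ vanished in $H^1(X,\Omega^1_X)$, there would be a logarithmic form on $X$ with residue one along $Z$. Its pull-back would be $dz_1/z_1+\omega$, with $\omega$ holomorphic on $\CC^4$ by Hartogs' theorem. Contracting with the vector field $\zeta$ of the action would give $1+\omega(\zeta)=0$. This is absurd, since $\zeta$ vanishes at the origin.
\end{example}

\end{document}
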